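\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sinc}{sinc}
\numberwithin{equation}{section}

\title{Minimal central slabs of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Milman conjectured that among the central slabs of the $n$-cube of a given width, the least volume belongs to one orthogonal to a diagonal of a face. We prove this for all widths when $n$ is sufficiently large or $n=4$, and in all dimensions for widths up to $1.04288\ldots$ times the edge length. The face has dimension $1$, $2$, $3$ or $n$. We also find the exact supremum, at every point, of the tails of normalized weighted sums of independent uniform variables. This proves two conjectures of He, Tkocz and Wyczesany.
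\end{abstract}

\maketitle

\section{History and results}

Let $Q_n=[-1,1]^n$. A unit vector is \emph{$k$-diagonal} if, up to permutations and sign changes, it equals $\bd_k=k^{-1/2}(1,\ldots,1,0,\ldots,0)$, with $k$ non-zero coordinates. The smallest central hyperplane sections of $Q_n$ have $1$-diagonal normals (Hadwiger~\cite{H72}, Hensley~\cite{H79}), and the largest ones have $2$-diagonal normals (Ball~\cite{B86}). Ambrus~\cite{A22} studied whether a variational argument could explain why extremizers are diagonal. He found a non-diagonal critical section of $Q_4$, and such sections exist for all $n\geq4$ by Ambrus and G\'argy\'an~\cite{AG24}.

We consider the corresponding question for the \emph{central slabs}
\[
\{\mathbf{x}\in Q_n:\ |\langle \mathbf{x},\ba\rangle|\leq t\},\qquad \ba\in S^{n-1},\quad 0<t<\sqrt n,
\]
of which central sections are the limit as $t\to0$. Call $\ba$ a \emph{minimal direction} for $t$ if it minimizes the volume of the slab. V.~Milman conjectured that for all $n$ and $t$ some minimal direction is diagonal; see \cite{BK03,KK11,HTW23}.

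Barthe and Koldobsky~\cite{BK03} proved that $\bd_1$ is minimal for $t\leq3/4$, and obtained asymptotic results on the main diagonal for large widths. K\"onig and Koldobsky~\cite{KK11} treated $n\leq3$. For $n=4$, Brandenburg, De~Loera, Luo and Meroni~\cite{BDLM26} recently conjectured the list of minima from numerical computations. Hyperplanes passing close to a vertex were studied in \cite{MSZZ13,K21}.

The problem has a probabilistic form. Let $X,X_1,X_2,\ldots$ be uniform on $[-1,1]$ and let $Z$ be centered Gaussian of variance $1/3$, all independent. The proportion of $Q_n$ lying outside the slab is
\[
T(\ba,t)=\PP\Big(\Big|\sum a_iX_i\Big|>t\Big).
\]
Put $T_k(t)=T(\bd_k,t)$ and $T_\infty(t)=\PP(|Z|>t)$. He, Tkocz and Wyczesany~\cite{HTW23} proved that $T(\ba,t)\leq C_*T_\infty(t)$ with the optimal constant $C_*=1.345\ldots$. They conjectured that $\bd_1$ is minimal for all $t\leq2(\sqrt2-1)$, and that $C_*$ can be replaced by $1$ for $t>1.04288\ldots$. We prove both statements and fill the gap between them.

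In the ranges that concern us,
\[
T_1(t)=1-t,\qquad T_2(t)=\tfrac12(\sqrt2-t)^2,\qquad T_3(t)=\tfrac{\sqrt3}{8}(\sqrt3-t)^3 .
\]
Let $t_0=0$, and let
\[
t_1=2(\sqrt2-1),\qquad t_2=1.0129\ldots,\qquad t_3=1.04288\ldots
\]
be the indicated solutions of $T_1=T_2$, $T_2=T_3$ and $T_3=T_\infty$, respectively.

\begin{theorem}\label{thm1}
Let $n\geq3$ and $0<t\leq t_3$. A unit vector is a minimal direction for $t$ if and only if it is $k$-diagonal for some $k\in\{1,2,3\}$ with $t_{k-1}\leq t\leq t_k$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $n$, every $\ba\in S^{n-1}$ and every $t>t_3$, we have $T(\ba,t)<T_\infty(t)$. Consequently, for all $t>0$,
\[
\sup_{n}\ \max_{\ba\in S^{n-1}}T(\ba,t)=\max\{T_1(t),T_2(t),T_3(t),T_\infty(t)\}.
\]
\end{theorem}

\begin{theorem}\label{thm3}
There is an absolute constant $n_0$ such that Milman's conjecture holds for all widths if $n\geq n_0$ or $n=4$. More precisely, for these $n$ there exists $\tau_n>t_3$ such that the minimal directions are exactly the $3$-diagonal ones for $t_3<t<\tau_n$, the $n$-diagonal ones for $\tau_n<t<\sqrt n$, and both kinds for $t=\tau_n$. Here $\tau_4\approx1.100$, and $\tau_n\to t_3$ as $n\to\infty$.
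\end{theorem}

We do not settle the finitely many dimensions $5\leq n<n_0$ for $t_3<t\leq3\sqrt2$, and we do not compute $n_0$.

The idea of the proof is to maximize the ratio of $T(\ba,t)$ to the claimed bound over the direction and the width simultaneously. The resulting first order conditions exclude every $t>t_3$, and bound the largest coordinate when $t\leq t_3$. If the two largest coordinates add up to at least $t$, convexity reduces the problem to dimension three. Otherwise we use a Fourier series in which two terms dominate. The only numerical work is the evaluation of elementary functions and of $T_\infty$ at a few specified points.

\section{Merging coordinates}

We work in the set $\A$ of sequences $a_1\geq a_2\geq\cdots\geq0$ with $\sum a_i^2\leq1$, which is compact under coordinatewise convergence. For $\ba\in\A$ put
\[
\sigma^2=1-\sum a_i^2,\qquad S_\ba=\sum a_iX_i+\sigma Z,\qquad T(\ba,t)=\PP(|S_\ba|>t).
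\]
The zero sequence is denoted by $\bd_\infty$. The unit vectors in $\A$ with at most $n$ non-zero coordinates form the set $\A_n$, and $\bigcup\A_n$ is dense in $\A$. With $\sinc u=(\sin u)/u$, the characteristic function of $S_\ba$ is $e^{-s^2/6}\prod e^{a_i^2s^2/6}\sinc(a_is)$. Its factors are $1+O(a_i^4)$, and $a_i^4\leq i^{-2}$, so it depends continuously on $\ba$. As $S_\ba$ has no atoms, $T$ is jointly continuous.

We use the standard passage to $\R^3$; see \cite{BC02,KK11}. Let $\xi_0,\xi_1,\ldots$ be independent and uniform on $S^2$. A coordinate of $\xi_i$ is uniform on $[-1,1]$, so a coordinate of any rotation invariant random vector $Y$ is distributed as $|Y|X$. In particular, for $\alpha,\beta\geq0$ and $c=\alpha^2+\beta^2$,
\begin{equation}\label{merge}
\alpha X_1+\beta X_2\overset{d}{=}\sqrt V X,\qquad V\text{ uniform on }[c-2\alpha\beta,\,c+2\alpha\beta].
\end{equation}

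Let $Y_j=\sum_{i>j}a_i\xi_i+\sigma\Gamma$, where the three coordinates of $\Gamma$ are independent copies of $Z$. Put $v_j=\E|Y_j|^2=1-\sum_{i\leq j}a_i^2$. Then
\[
T(\ba,t)=\E\,h_j(|Y_j|^2),\qquad h_j(v):=\PP\Big(\Big|\sum_{i\leq j}a_iX_i+\sqrt vX\Big|>t\Big).
\]
Note that $|Y_j|$ is constant only if $\ba\in\A_{j+1}$, and that $Y_j\neq0$ almost surely if $v_j>0$. Let $\rho_j=|t\xi_0+\sum_{i\leq j}a_i\xi_i|$. Computing in two ways the density at $0$ of $\sum_{i\leq j}a_iX_i+\sqrt vX+tX_{j+1}$ gives $1-h_j(v)=t\,\E\min\{v^{-1/2},\rho_j^{-1}\}$. Thus
\begin{equation}\label{hder}
h_j'(v)=\tfrac t2\,v^{-3/2}\,\PP(\rho_j\leq\sqrt v).
\end{equation}

\begin{lemma}\label{lem1}
Let $\ba\in\A$.
\begin{enumerate}
\item[(i)] If $0<t\leq2/3$, then $T(\ba,t)\leq1-t$, with equality only for $\ba=\bd_1$.
\item[(ii)] Let $t,a_1\in[0.7,1)$ and $\delta=|t-a_1|$. If $9\delta^2\leq v_1$, then $T(\ba,t)\leq h_1(v_1)$, with equality only if $\ba\in\A_2$. Otherwise $T(\ba,t)\leq h_1(0)+v_1/(27a_1\delta)$.
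\item[(iii)] If $a_1<t\leq a_1+a_2$, then $T(\ba,t)\leq h_2(v_2)$. If moreover $0<a_1+a_2-t<\sqrt{v_2}$, equality holds only if $\ba\in\A_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As observed in \cite{HTW23}, $h_0(v)=(1-t/\sqrt v)_+$ lies below its tangent at $1$. They have no other common point with $v>0$.

(ii) By \eqref{merge} and \eqref{hder}, $h_1(v)=h_1(0)+(\sqrt v-\delta)_+^2/(4a_1\sqrt v)$ for $\sqrt v\leq t+a_1$. The function $h_1$ is convex on $[0,3\delta^2]$ and strictly concave on $[3\delta^2,\infty)$. If $\delta>0$, its tangent at $9\delta^2$ is $h_1(0)+v/(27a_1\delta)$. Hence every tangent at a positive point of $[9\delta^2,\infty)$ majorizes $h_1$, and meets it at no other positive point.

(iii) Using \eqref{merge} twice, we see that $\rho_2$ has density $r\,\ell(r)_+/(4a_1a_2t)$, where
\[
\ell(r)=\min\{t+r,\,a_1+a_2\}-\max\{|t-r|,\,a_1-a_2\}.
\]
Since $\ell$ is concave and $\ell(0)=0$, the quotient $q(r)=\ell(r)_+/r$ is non-increasing. By \eqref{hder}, $h_2'(v)$ is a positive multiple of $\int_0^1s^2q(s\sqrt v)\dd s$. So $h_2$ is concave, and strictly so where $\sqrt v>a_1+a_2-t>0$. Apply Jensen's inequality.
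\end{proof}

In low dimensions we use the following test. Move two coordinates $\alpha>\beta>0$ along the circle $\alpha^2+\beta^2=c$, parametrized by $u=\alpha+\beta$, so that $2\alpha\beta=u^2-c$. Then $T$ is a $C^1$ function of $u$. Suppose that, from the initial value of $u$ on, it is locally given by
\begin{equation}\label{test}
T=\frac{N(u)}{u^2-c},\qquad N\text{ a polynomial with }uN''(u)>N'(u).
\end{equation}
Then the initial point is not a local maximum. Indeed, at a critical point with value $T_0$, the function $N(u)-T_0(u^2-c)$ has a double zero and second derivative $N''-N'/u>0$.

\begin{lemma}\label{lem2}
If $\ba$ maximizes $T(\cdot,t)$ on $\A_3$ and $a_1-a_2+a_3<t<a_1+a_2+a_3$, then $\ba=\bd_2$ or $\ba=\bd_3$.
\end{lemma}

\begin{proof}
Let $s=a_1+a_2-t$. If $a_3>s$, then $T=(s+a_3)^3/(24a_1a_2a_3)$ near $\ba$. As $s+a_3<2a_3\leq u$, condition \eqref{test} holds for any unequal pair. So $\ba=\bd_3$.

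If $a_3\leq s$, then $T=(3s^2+a_3^2)/(12a_1a_2)$, and \eqref{test} gives $a_1=a_2$. Along the curve $a_1=a_2=1/v$ we have $12T=10-12tv+(3t^2+1)v^2$, and this stays valid as $v$ decreases. By strict convexity, the maximum must be at the endpoint $a_3=0$.
\end{proof}

\section{Wide slabs}

We need the signs of the first four derivatives of the density far from the origin. The next lemma is a continuous analogue of the unimodality of Fr\"oberg sequences proved by Park~\cite{P09}. Given $c_1,\ldots,c_m>0$, put
\[
G_N(s)=\frac1{N!}\sum_{I\subset\{1,\ldots,m\}}(-1)^{|I|}\Big(s-\sum_{i\in I}c_i\Big)_+^N,
\]
where $s_+^0$ is the indicator of $[0,\infty)$. Let $r_N=\inf\{s>0: G_N(s)\leq0\}\in(0,\infty]$.

\begin{lemma}\label{lem3}
For $N\geq1$ we have $G_{N-1}\leq0$ on $[r_{N-1},r_N)$. Thus $G_N$ is strictly increasing on $[0,r_{N-1}]$ and non-increasing on $[r_{N-1},r_N)$.
\end{lemma}

\begin{proof}
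We use induction on $m$, the case $m=0$ being vacuous. Let $F_N$ and $q_N$ be the same objects for $c_1,\ldots,c_{m-1}$, and let $c=c_m$. Then $G_N(s)=F_N(s)-F_N(s-c)$, so $r_N\leq q_N$. For $N\geq1$ the induction hypothesis also gives $r_N\leq q_{N-1}+c$.

We claim that $G_N\leq0$ on $[r_N,q_N)$. For $N=0$ this holds because $F_0=1$ on $[0,q_0)$. If $N\geq1$ and $r_N\leq s<q_N$, then $F_N(r_N-c)=F_N(r_N)$, whence $r_N>q_{N-1}$. By unimodality, $F_N(s-c)\geq\min\{F_N(r_N-c),F_N(s)\}=F_N(s)$, as claimed.

Now let $r_{N-1}\leq s<r_N$. If $s<q_{N-1}$, apply the claim to $N-1$. Otherwise $F_{N-1}(s)\leq0\leq F_{N-1}(s-c)$, since $s<q_N$ and $s-c<q_{N-1}$.
\end{proof}

\begin{lemma}\label{lem4}
Let $b_1,\ldots,b_m>0$, let $f$ be the density of $\sum b_iX_i$, and put $H_j=(-1)^jf^{(j)}$. Then $H_j(x)>0$ whenever $0\leq j\leq4$ and $3|\bb|\leq x<B:=\sum b_i$.
\end{lemma}

\begin{proof}
We may assume $|\bb|=1$ and $B>3$. Then $m\geq10$, so all derivatives below are continuous. It suffices to treat $j=4$. The function $H_4$ is positive just to the left of $B$. Suppose that its last zero $x$ before $B$ satisfies $x\geq3$. Then $H_0,\ldots,H_3$ are positive on $[x,B)$.

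Let $H_j^i$ be defined as $H_j$, with the $i$th summand omitted. Then
\[
H_j(u)=\E H_j^i(u-b_iX),\qquad 2b_iH_{j+1}(u)=H^i_j(u-b_i)-H^i_j(u+b_i).
\]
Summing the second identity over $u,u+2b_i,u+4b_i,\ldots$ shows that $H_j^i>0$ on $(x-b_i,B-b_i)$ for $j\leq3$. Next, differentiate the identity $uf(u)=\sum b_i\E[XH_0^i(u-b_iX)]$ and integrate by parts. At the point $x$ this gives
\begin{equation}\label{stein}
\begin{split}
xH_j-jH_{j-1}&=\sum_i b_i\,\E\big[XH_j^i(x-b_iX)\big]\\
&=\sum_i\frac{b_i^2}2\,\E\big[(1-X^2)H_{j+1}^i(x-b_iX)\big].
\end{split}
\end{equation}
For $j\leq2$ the last sum is at most $H_{j+1}/2$. We get successively $H_1\geq6H_0$, $H_2\geq4H_1$ and $H_3\geq4H_2$ at $x$. Hence $xH_3-3H_2\geq\frac94H_3$.

By Lemma~\ref{lem3}, applied to the numbers $2b_l$ with $l\neq i$, the function $p_i(u)=H_3^i(x-b_iu)$ is unimodal on $[-1,1]$. Its values at $\pm1$ agree because $H_4(x)=0$, so they are its minimum. Write this minimum as $(1-\delta_i)H_3$, with $0\leq\delta_i\leq1$. Then $\E[Xp_i(X)]\leq\delta_iH_3$ and $\E[Xp_i'(X)]=-\delta_iH_3$. Now \eqref{stein} with $j=4$ reads $\sum\delta_i=4$, and with $j=3$ it gives
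\[
xH_3-3H_2\leq H_3\sum b_i\delta_i\leq H_3\Big(\sum\delta_i\Big)^{1/2}=2H_3,
\]
a contradiction.
\end{proof}

To use these signs, we argue as in \cite{LO95,BC02}. For $\psi\in C^4$,
\begin{equation}\label{conv}
\frac{\mathrm d^2}{\mathrm dv^2}\,\E\psi(x+\sqrt vX)=\frac18\int_0^1r^2(1-r^2)\,\E\psi^{(4)}(x+r\sqrt vX)\dd r,
\end{equation}
as one checks on polynomials. Let $R$ be a weighted sum of the $X_i$. By \eqref{conv}, the second derivative of $\PP(R+\sqrt vX>x)$ in $v$ is a positive combination of the values $H_3(x)$ belonging to the sums $R+uX$, $0<u<\sqrt v$. The same holds for the density of $R+\sqrt vX$, with $H_4$ in place of $H_3$.

\begin{lemma}\label{lem5}
{\rm(i)} If $x_0>3$ and $E\subset\{|x|\geq x_0\}$ is a locally finite union of intervals, then $\PP(S_\ba\in E)\leq\PP(Z\in E)$ for every $\ba\in\A$.

{\rm(ii)} If $3\sqrt2<t<\sqrt n$, then $\bd_n$ is the only maximizer of $T(\cdot,t)$ on $\A_n$.
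\end{lemma}

\begin{proof}
In both parts, $R$ is the sum of the terms that are left unchanged. If it has at most eight terms, the densities and tails in question vanish. Otherwise its density is smooth enough for \eqref{conv}.

(i) By continuity we may assume $\ba\in\A_n$. Take $\eps>0$ with $9(1+2\eps)<x_0^2$, and split a coordinate $\alpha>\eps$ into $\sqrt{\alpha^2-\eps^2}$ and $\eps$. By \eqref{merge}, this replaces $\alpha^2$ by a random variable $V\leq\alpha^2+2\eps$ with mean $\alpha^2$. By Lemma~\ref{lem4}, \eqref{conv} and Jensen's inequality, the density does not decrease on $E$. Repeat until no coordinate exceeds $\eps$, let $\eps\to0$, and use the central limit theorem.

(ii) Suppose that $\alpha>\beta\geq0$ are among the $n$ coordinates of a maximizer, and let $c=\alpha^2+\beta^2$. For $v\leq2c$, the coefficient vector of $R+\sqrt vX$ has norm at most $\sqrt2$. So $\PP(R+\sqrt vX>t)$ is convex on $[0,2c]$. It is strictly convex near $2c$, because the maximum is positive. By \eqref{merge}, replacing both $\alpha$ and $\beta$ by $\sqrt{c/2}$ increases $T$.
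\end{proof}

\section{A Fourier analytic estimate}

Let $T_*=T_k$ on $[t_{k-1},t_k]$ for $k=1,2,3$, and $T_*=T_\infty$ on $[t_3,\infty)$. Write $g_k=-T_k'$, so that $g_\infty(t)=\sqrt{6/\pi}\,e^{-3t^2/2}$. Define
\[
\kappa(t)=\begin{cases}1/2&\text{for } 2/3<t\leq0.94,\\ 0.72&\text{for }0.94<t\leq t_2,\\ 0.59&\text{for }t_2<t\leq t_3.\end{cases}
\]

\begin{lemma}\label{lem6}
Let $2/3<t\leq t_3$ and $\ba\in\A$, with $a_1\leq\kappa(t)$ and $a_1+a_2<t$. Then $T(\ba,t)<T_*(t)$, unless $\ba=\bd_\infty$ and $t=t_3$.
\end{lemma}

\begin{proof}
Let $G=\frac\pi2(T_*-T_\infty)$. The functions $g_3-g_\infty$ on $[t_2,t_3]$, $g_2-g_\infty$ on $[t_1,t_2]$ and $T_1-T_\infty$ on $[2/3,t_1]$ are concave. Their endpoint values exceed $0.038$, $0.09$ and $0.02$, respectively. Also $G(t_2)>0.00182$. Hence
\begin{equation}\label{gap}
G(t)\geq\begin{cases}0.059\,(t_3-t)&\text{on }[t_2,t_3],\\ 0.00182+0.14\,(t_2-t)&\text{on }[t_1,t_2],\\ 0.03&\text{on }[2/3,t_1].\end{cases}
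\end{equation}
This settles $\ba=\bd_\infty$, so assume $a_1>0$. Put
\[
w=\frac{\pi^2}{4t^2}>2.268,\quad z_i=a_i\sqrt w,\quad \gamma_k=e^{-k^2w/6},\quad \varphi_k=e^{-k^2w\sigma^2/6}\prod_i\sinc(kz_i).
\]
Expand the indicator of $\{\cos(\pi x/2t)<0\}$ in its boundedly convergent Fourier series, and take expectations at $S_\ba$ and at $Z$. This gives
\begin{equation}\label{series}
\tfrac\pi2\big(T(\ba,t)-T_\infty(t)\big)=M+R+A,
\end{equation}
where
\[
M=(\gamma_1-\varphi_1)-\frac{\gamma_3-\varphi_3}3,\qquad R=\sum_{k\geq5}(-1)^{(k-1)/2}\,\frac{\gamma_k-\varphi_k}k,
\]
and $A=\frac\pi2(\PP(S_\ba\in E)-\PP(Z\in E))$ with $E=\{|x|\geq3t:\cos(\pi x/2t)\geq0\}$. In this proof $k$ is always odd. Lemma~\ref{lem5}(i) shows that $A\leq0$ for $t>1$. For every $t$, the bound $\E e^{sS_\ba}\leq e^{s^2/6}$ gives $A\leq\pi e^{-27t^2/2}$.

We estimate $M$ and $R$ in terms of the single parameter
\[
y=\sum a_i^2z_i^2=w^{-1}\sum z_i^4>0 .
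\]
Let $y_0=\pi^2/16$. We have $z_1+z_2<\pi/2$ and $z_1<1.21$, and even $z_1<0.92$ if $t>t_2$. If $z_1\leq\pi/4$, then $y\leq y_0$. Otherwise
\[
y\leq a_1^2z_1^2+(1-a_1^2)\big(\tfrac\pi2-z_1\big)^2=y_0+\big(z_1-\tfrac\pi4\big)\big(\pi a_1^2+z_1-\tfrac{3\pi}4\big).
\]
The last factor is negative if $t\leq0.94$ or $t>t_2$. In between we have $w>2.4$, so it is still negative if $z_1\leq1$. Thus $y\leq y_0$, apart from the \emph{exceptional case} $0.94<t\leq t_2$, $z_1>1$. In that case $y<0.52z_1^2+0.157<0.92$.

\medskip\noindent
{\bf The main term.} For $0\leq z<\pi$ write $\sinc z=e^{-z^2/6-\lambda(z)}$, where
\[
\lambda(z)=\sum_{j\geq2}\frac{\zeta(2j)}{j\pi^{2j}}z^{2j}.
\]
The increasing function $\lambda(z)/z^4$ is less than $1/170$ at $0.92$, and less than $1/162$ at $1.21$. So $\gamma_1-\varphi_1\leq\gamma_1wy/m$, where $m=170$ for $t>t_2$ and $m=162$ for $t\leq t_2$. Next, we show that
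\begin{equation}\label{third}
\varphi_3\leq\gamma_3(1-1.02\,y).
\end{equation}
If $z_1\geq\pi/3$, this holds because $\varphi_3\leq0$. Otherwise $y<0.8$. The function $\Lambda(x)=\lambda(3\sqrt x)/x$ is convex with $\Lambda(0)=0$, so by Jensen's inequality
\[
\log(\gamma_3/\varphi_3)=w\sum a_i^2\Lambda(z_i^2)\geq2.268\,\Lambda(y).
\]
The coefficient of $y^j$ in $P(y)=2.268\,\Lambda(y)+\log(1-1.02y)$ is
\[
2.268\,\frac{\zeta(2j+2)}{j+1}\Big(\frac9{\pi^2}\Big)^{j+1}-\frac{1.02^j}{j}.
\]
It is positive for $1\leq j\leq4$ and negative for $j=5$. It stays negative afterwards, as the ratio of its two terms decreases for $j\geq5$. So $P(y)/y^5$ is decreasing, and $P(0.8)>0.015$ proves \eqref{third}. Therefore
\begin{equation}\label{main}
M\leq y\,\psi_m(w),\qquad \psi_m(w):=\frac{we^{-w/6}}m-0.34\,e^{-3w/2}.
\end{equation}
Let $w_2=2.4048\ldots$ and $w_3=2.2686\ldots$ be the values of $w$ at $t_2$ and $t_3$. Then
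\begin{equation}\label{psi}
\psi_{170}(w_3)<-0.00216,\quad \psi_{162}(w_2)<0.00073,\quad \psi_m'<0.02\ \text{ on }[w_3,\infty).
\end{equation}

\medskip\noindent
{\bf The remainder.} We use three inequalities:
\begin{align}
|\gamma_k-\varphi_k|&\leq\tfrac1{90}k^4wy\,(\gamma_k+|\varphi_k|),\label{r1}\\
|\varphi_k|&\leq\gamma_k\,e^{k^4wy/219},\label{r2}\\
|\varphi_k|&\leq(k\sqrt y)^{-w/y}\qquad\text{if }k\sqrt y\geq3.5.\label{r3}
\end{align}
If $kz_1>\pi$, then \eqref{r1} holds because $\pi^4>90$. Otherwise it follows from the product formula for the sine, together with $1-s^2\leq(1-s)e^s\leq1$ on $[0,1]$.

Inequality \eqref{r2} follows from $|\sinc u|\leq e^{-u^2/6+u^4/219}$. This is clear on $[0,\pi]$. Beyond $\pi$ we have $|\sinc u|<0.218<e^{-219/144}$, and the last number is the minimum of the right side.

For \eqref{r3}, let $\ell$ be the tangent line to $-(\log x)/(2x)$ at $x=k^2y\geq3.5^2$. This function is increasing and concave on $[\pi^2,\infty)$, and $\ell(0)>-1/6$. Hence $\log|\sinc u|\leq u^2\ell(u^2)$ for all $u$. Summing gives $\log|\varphi_k|\leq k^2w\,\ell(k^2y)$, which is \eqref{r3}.

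We claim that
\begin{equation}\label{rem}
|R|\leq0.00211\,y\qquad\text{if }y\leq y_0.
\end{equation}
All bounds used for this decrease in $w$, so we evaluate them at $w=2.268$. First let $y\geq1/4$. By \eqref{r2} and \eqref{r3},
\[
\frac{|R|}y\leq10^{-8}+\frac{\gamma_5\,(1+e^{625wy/219})}{5y}+\sum_{k\geq7}\frac{(k\sqrt y)^{-w/y}}{ky}.
\]
Each term is non-decreasing on $[1/4,y_0]$. Put $y=y_0$ and $p=w/y_0$, and use $\sum_{k\geq9}k^{-p-1}\leq8^{-p}/(2p)$. The terms $k=5$, $k=7$ and $k\geq9$ then give
\[
|R|/y\leq10^{-8}+(8.69+2.72+1.59)\cdot10^{-4}/y_0<0.00211 .
\]

Now let $y<1/4$. By \eqref{r1} and \eqref{r2}, the term $k=5$ is at most $0.0015y$ in absolute value. If $k\sqrt y<3.5$, then \eqref{r2} gives $|\varphi_k|\leq e^{-0.11k^2w}$, and we apply \eqref{r1}. For the other $k\geq7$ we use \eqref{r3} and $k^4wy>90$. So the terms $k\geq7$ contribute at most
\[
\sum_{k\geq7}\frac{k^3wy}{45}e^{-0.11k^2w}+3.5^{-w/y}\Big(\frac17+\frac y{2w}\Big)<0.0002\,y .
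\]
This proves \eqref{rem}.

In the exceptional case, $z_1>1$, $z_i<0.58$ for $i\geq2$, and $w(1-a_1^2)>1.15$. Hence $|\varphi_5|\leq\frac15e^{-25\cdot1.15/6}$. For $k\geq7$ put $u_0=0.58k$. On $[0,u_0]$ we have $|\sinc u|\leq u_0^{-u^2/u_0^2}$, and so $|\varphi_k|\leq k^{-1}(0.58k)^{-3}$. Summing, we get $|R|<0.0009$.

\medskip\noindent
{\bf Conclusion.} By \eqref{series}, we must show that $M+R+A<G$. We combine \eqref{gap}, \eqref{main}, \eqref{psi} and the bounds on $R$.

If $t_2<t\leq t_3$, then $w-w_3\leq4.75(t_3-t)$ and $A\leq0$. Thus
\[
M+R+A\leq y\big(0.02(w-w_3)-0.00005\big)<0.059(t_3-t)\leq G .
\]
If $0.94<t\leq t_2$, then $w-w_2\leq5.95(t_2-t)$ and $A<0.00003$. Both $y_0(0.00073+0.00211)$ and $0.92\cdot0.00073+0.0009$ are less than $0.00176$. Thus
\[
M+R+A<0.00179+0.11(t_2-t)<G .
\]
If $t\leq0.94$, then $we^{-w/6}\leq6/e$ gives $M+R<0.01$. On $[t_1,0.94]$ we have $A<0.001$ and $G>0.012$. On $(2/3,t_1]$ we have $A<0.008$ and $G\geq0.03$.
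\end{proof}

\section{The dimension-free bound}

Let $\mathcal B$ be either $\A$ or $\A_n$ with $n\geq3$. Call $(\ba,t)\in\mathcal B\times(0,\infty)$ an \emph{extremal pair} if the ratio $T(\ba,t)/T_*(t)$ attains its maximum over $\mathcal B\times(0,\infty)$ there. This maximum is at least $1$, as $\bd_1$ shows.

\begin{proposition}
If $(\ba,t)$ is an extremal pair, then either $\ba=\bd_k$ and $t_{k-1}\leq t\leq t_k$ for some $k\leq3$, or $\ba=\bd_\infty$ and $t\geq t_3$.
\end{proposition}

\begin{proof}
For $t\leq2/3$ this is Lemma~\ref{lem1}(i), so let $t>2/3$. Write $T=T(\ba,t)>0$. The density of $S_\ba$ is even and unimodal, and it is continuous and positive at $t$. Put $g=-\partial_tT$ and $\mu=T/g$. Let $g_\pm$ be the one-sided derivatives of $-T_*$ at $t$, and let $\mu_\pm=T_*(t)/g_\pm$. Maximality in $t$ gives
\begin{equation}\label{mills}
\mu_-\leq\mu\leq\mu_+ .
\end{equation}
For $k\leq3$, the value of $\mu$ at $\bd_k$ is $\mu_k=1/\sqrt k-t/k$.

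Let $\alpha\in(0,1)$ be a coordinate of $\ba$, and write $S_\ba=\alpha X+R$. Change $\alpha$ to $\beta$ and renormalize. By maximality in $\ba$, the expression
\[
\frac1{\beta}\int_{s-\beta}^{s+\beta}\PP(R>r)\dd r,\qquad s=t\sqrt{1-\alpha^2+\beta^2},
\]
is stationary at $\beta=\alpha$. Since $\alpha g=\PP(|R-t|<\alpha)$, this says that
\begin{equation}\label{crit}
T=(\alpha-t\alpha^2)\,g+\PP(|R|>t+\alpha).
\end{equation}
This is the counterpart for slabs of the criticality condition in \cite{IT21,A22}.

The variable $R/\sqrt{1-\alpha^2}$ again corresponds to an element of $\mathcal B$, as in the inductions of \cite{BGH01,HTW23}. By extremality, the last term of \eqref{crit} is therefore at most $T\cdot T_*(x)/T_*(t)$, where $x=(t+\alpha)/\sqrt{1-\alpha^2}$. Together with \eqref{mills}, this yields the key inequalities
\begin{equation}\label{key}
\mu_--\frac{T_*(x)}{g_-}\ \leq\ \alpha-t\alpha^2\ \leq\ \mu_+ .
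\end{equation}

\medskip\noindent
{\bf Case A.} $t>t_3$. If $\ba\neq\bd_\infty$, then $0<a_1<1$. The first inequality in \eqref{key} says that
\[
\Phi(\alpha)=T_\infty(t)-T_\infty(x)-(\alpha-t\alpha^2)g_\infty(t)
\]
is non-positive at $\alpha=a_1$. As $\Phi(0)=0$, we reach a contradiction by showing that
\[
\Phi'(\alpha)=g_\infty(x)\,x'-(1-2u)\,g_\infty(t)>0\qquad\text{on }(0,1),
\]
where $u=t\alpha$ and $x'=(1+u)(1-\alpha^2)^{-3/2}$. This is clear for $u\geq1/2$. For $u<1/2$, let $J(\alpha)=\log\big(g_\infty(x)x'/(1-2u)\big)$, so that $J(0)=\log g_\infty(t)$. Since $t\geq1$ and $\alpha\leq u$,
\begin{align*}
\frac{J'(\alpha)}3&=\frac t{(1+u)(1-2u)}-\frac{t(1+u)+\alpha u+\alpha^3}{(1-\alpha^2)^2}\\
&\geq\frac t{1+u}\Big(\frac1{1-2u}-\frac{1+u^2}{(1-u)^2}\Big)=\frac{2tu^3}{(1+u)(1-2u)(1-u)^2}>0 .
\end{align*}
Thus $\Phi'>0$, and so $\ba=\bd_\infty$.

\medskip\noindent
{\bf Case B.} $2/3<t\leq t_3$. We first show that
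\begin{equation}\label{small}
\ba\in\{\bd_1,\bd_2\}\qquad\text{or}\qquad a_1\leq\kappa(t).
\end{equation}
Assume $0<a_1<1$, and apply \eqref{key} to $\alpha=a_1$, using
\[
\mu_k-(\alpha-t\alpha^2)=\big(\alpha-k^{-1/2}\big)\big(t(\alpha+k^{-1/2})-1\big).
\]
Suppose that $t_1<t\leq t_2$ and $\alpha\geq0.72$, or that $t_2<t\leq t_3$ and $\alpha\geq0.59$. Then $\mu_--(\alpha-t\alpha^2)>0.0022$. On the other hand $x>1.98$, so $T_*(x)/g_-<0.00061/0.308<0.002$, contrary to \eqref{key}. In particular, \eqref{small} holds for $t>0.94$.

If $t<t_1$, the second inequality in \eqref{key} gives $a_1\leq1/t-1<1/2$. If $t_1\leq t\leq0.94$, it gives $a_1\leq1/t-1/\sqrt2\leq1/2$ or $a_1\geq1/\sqrt2$. In the latter situation we use Lemma~\ref{lem1}(ii). If $9\delta^2\leq v_1$, then $(a_1,\sqrt{v_1})$ is also extremal at $t$. Equality in that lemma gives $\ba\in\A_2$, and Lemma~\ref{lem2} gives $\ba=\bd_2$. If $9\delta^2>v_1$, then $a_1>t$, because $a_1+\sqrt{v_1}/3>0.94$. By the previous paragraph $t=t_1$, and then $9\delta^2>v_1$ forces $\delta>0.1$. But now
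\[
T\leq1-\frac t{a_1}+\frac{1-a_1^2}{2.7\,a_1}<1-t,
\]
which is impossible. This proves \eqref{small}.

Suppose that $\ba\notin\{\bd_1,\bd_2\}$, so that $a_1\leq\kappa(t)<t$. If $a_1+a_2<t$, then Lemma~\ref{lem6} gives $\ba=\bd_\infty$ and $t=t_3$. Otherwise, by Lemma~\ref{lem1}(iii), the decreasing rearrangement $\ba'$ of $(a_1,a_2,\sqrt{v_2})$ is also extremal at $t$. It differs from $\bd_1$ and $\bd_2$, so $a_1'<t$ by \eqref{small}. Lemma~\ref{lem2} gives $\ba'=\bd_3$, and the equality case of Lemma~\ref{lem1}(iii) gives $\ba=\bd_3$.

Finally, $\mu_1<\min\{\mu_2,\mu_3\}$ for $t>2/3$, and $\mu_2<\mu_3$ for $t\geq t_1$. So if $\ba=\bd_k$ with $k\leq3$, then \eqref{mills} forces $t_{k-1}\leq t\leq t_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
We may assume $n\geq3$. The ratio $T/T_*$ is continuous on $\A_n\times[0,\infty)$. It vanishes for $t\geq\sqrt n$, and equals $1$ for $t=0$ and at $(\bd_1,t_1)$. So an extremal pair exists, and by the Proposition the maximum is $1$. Thus $T\leq T_*$ on $\A_n$, with equality exactly in the cases listed in Theorem~\ref{thm1}. The formula for the supremum follows, since $T_n\to T_\infty$.
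\end{proof}

By density, $T\leq T_*$ holds on all of $\A$. Applying the Proposition with $\mathcal B=\A$, we obtain
\begin{equation}\label{strict}
T(\ba,t)<T_\infty(t)\quad\text{for }\ba\in\A\setminus\{\bd_\infty\},\ t\geq t_3,\ (\ba,t)\neq(\bd_3,t_3).
\end{equation}

\section{Minimal slabs for large $n$ and for $n=4$}

\begin{proof}[Proof of Theorem~\ref{thm3} for large $n$]
By Theorem~\ref{thm1} and Lemma~\ref{lem5}(ii), we need only consider $t\in[t_3,5]$.

We use a local limit theorem: if $|\bb|\to1$ and $\max b_i\to0$, then the density of $\sum b_iX_i$ and its first three derivatives converge uniformly to those of $Z$. This follows by Fourier inversion and dominated convergence. Indeed, $|\sinc u|\leq(1+u^2/3)^{-1/2}$, so the characteristic functions are eventually bounded by $(1+s^2/30)^{-4}$. The limit of $H_3(t)$ is $\frac{27}2t(t^2-1)g_\infty(t)$, which is positive on $[t_3,5]$.

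Suppose that, for infinitely many $n$, some $\ba^{(n)}\notin\{\bd_3,\bd_n\}$ maximizes $T(\cdot,s_n)$ on $\A_n$, with $s_n\in[t_3,5]$. Pass to a subsequence converging to $(\ba,t)$. Since $T(\ba^{(n)},s_n)\geq T_n(s_n)\to T_\infty(t)$, inequality \eqref{strict} leaves two possibilities.

If $(\ba,t)=(\bd_3,t_3)$, then Lemma~\ref{lem1}(iii) and its equality case apply to $\ba^{(n)}$ for large $n$. So $\ba^{(n)}\in\A_3$, and Lemma~\ref{lem2} gives $\ba^{(n)}=\bd_3$, a contradiction.

If $\ba=\bd_\infty$, choose $\alpha>\beta\geq0$ among the $n$ coordinates of $\ba^{(n)}$, and let $R$ be the sum of the other terms. By the local limit theorem and \eqref{conv}, $\PP(R+\sqrt vX>s_n)$ is strictly convex on $[0,2(\alpha^2+\beta^2)]$ for large $n$. By \eqref{merge}, equalizing $\alpha$ and $\beta$ increases $T$, again a contradiction.

It remains to compare $T_n$ with $T_3$. Fix a small $\eps>0$. For large $n$, the function $T_n-T_3$ is strictly increasing on $[t_3,t_3+\eps]$, since $g_n\to g_\infty<g_3$ uniformly there. It is negative at $t_3$ by Theorem~\ref{thm1}, and positive on $[t_3+\eps,5]$ by \eqref{strict}. Its zero is $\tau_n$.
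\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3} for $n=4$]
Let $t_3<t<2$. Here $T_4(t)=(2-t)^4/12$. The ratio $T_4/T_3$ is increasing on $(t_3,\sqrt3)$, and equals $1$ at $\tau_4\approx1.100<2/\sqrt3$. Also $T_2<T_3$ on this interval. Let $\ba$ maximize $T(\cdot,t)$ on $\A_4$.

If $a_1+a_2\geq t$, then $(a_1,a_2,\sqrt{v_2})$ is a maximizer as well, and it equals $\bd_3$ by Lemma~\ref{lem2}. So $t\leq\tau_4$, and $\ba=\bd_3$ by the equality case of Lemma~\ref{lem1}(iii).

Now let $a_1+a_2<t$, and put $s=a_1+a_2+a_3-t<a_3$. If $a_4>s$, then $T=(s+a_4)^4/(192a_1a_2a_3a_4)$ near $\ba$, and \eqref{test} gives $\ba=\bd_4$.

If $a_4\leq s$, then $T=(s^3+sa_4^2)/(24a_1a_2a_3)$, and \eqref{test} gives $a_1=a_2=a_3=:1/v$. Put $L=sv=3-tv\in(0,1)$. Along this curve $24T=L^3+L(v^2-3)$, whence
\[
8t\,\frac{\mathrm dT}{\mathrm dv}=(1-L)\big(t^2(1+L)-(3-L)\big).
\]
The condition $a_4\leq s$ reads $t^2\geq(3-L)^2/(3+L^2)$, and this quotient exceeds $(3-L)/(1+L)$. So $T$ increases with $v$, and $\ba$ is not a maximizer.
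\end{proof}

\section{Concluding remarks}

By Theorems~\ref{thm1} and~\ref{thm3} and Lemma~\ref{lem5}(ii), a counterexample to Milman's conjecture would have $5\leq n<n_0$ and $t_3<t\leq3\sqrt2$. We expect that Theorem~\ref{thm3} holds for every $n\geq4$. The difficulty is that $T(\cdot,t)$ is very flat just above $t_3$. For instance, at $t=1.085$ the values $T_3$, $T_4$ and $T_5$ all lie between $0.0584$ and $0.0587$. The estimate \eqref{rem} suffices for a comparison with the Gaussian, but it is too coarse for a comparison with $\bd_5$.

The minimal directions found here have $1$, $2$, $3$ or $n$ non-zero coordinates, so in high dimensions the minimizer jumps from a diagonal of a $3$-face directly to a main diagonal. Maximal slabs behave differently: for some widths they are non-diagonal already in the plane. We refer to \cite{KK11,BDLM26} for that problem.

\end{document}
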